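\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of the $p$-affine isoperimetric inequality]
{An elementary proof of the stability of the $p$-affine isoperimetric inequality in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using integration by parts and H\"older's inequality, we give a short proof of Ivaki's stability theorem for the $p$-affine isoperimetric inequality, $p\geq1$, for origin-symmetric convex bodies in $\mathbb{R}^2$. If such a body has area $\pi$ and its $p$-affine isoperimetric ratio exceeds $\pi^2(1-\varepsilon)$, where $0<\varepsilon\leq\frac16$, then a special linear image of it lies between two concentric circles whose radii differ by less than $4\sqrt{\varepsilon}$. No smoothness is assumed, and the exponent is optimal.
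\end{abstract}

\maketitle

\section{Introduction}

We work in the Euclidean plane $\mathbb{R}^2$, where by a \emph{convex body} we mean a compact convex set that has interior points. We write $A(K)$ for the area of $K$, and $B_r$ for the disk of radius $r$ about the origin.

A geometric inequality is called \emph{stable} if a body that nearly attains equality must be near a body that attains it, with a quantitative bound on the distance; see H. Groemer \cite{Groemer}. We consider this property for the $p$-affine isoperimetric inequality, which goes back to W. Blaschke for $p=1$ and to E. Lutwak \cite{Lutwak} for $p>1$. For $p=1$ and in dimensions at least three, stability was established by K.J. B\"or\"oczky \cite{B} and improved by K. Ball and B\"or\"oczky \cite{BB}. For origin-symmetric bodies in the plane and all $p\geq1$, M.N. Ivaki \cite{I1} used the affine normal flow to show that a deficit $\varepsilon$ forces a distance of order at most $\varepsilon^{3/10}$ from an ellipse. Our purpose is to give a short and self-contained proof of that theorem.

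The other proofs known to us go through the stability of the Blaschke-Santal\'o inequality. In the origin-symmetric planar case, B\"or\"oczky and E. Makai \cite{BM1} obtained the order $\varepsilon^{1/3}$ for the Banach-Mazur distance, and Ivaki \cite{I2} obtained $\varepsilon^{1/2}$. The latter argument is the shortest earlier one that we know. It draws on the curvature image of a body, the affine isoperimetric inequality, a stability form of Minkowski's mixed area inequality, and a lemma that traps a body between two ellipses when its affine support function is pinched. Recently the order $\varepsilon^{1/2}$ was reached for the volume of the symmetric difference. B\"or\"oczky and Makai \cite{BM2} did this in the plane, by Steiner symmetrization and an analysis of extremal polygons. B\"or\"oczky, K. Patsalos and C. Saroglou \cite{BPS} did it in all dimensions, by way of the sharp stability of the Pr\'ekopa-Leindler inequality. None of these results is used below, and neither is the $p$-affine isoperimetric inequality or the Blaschke-Santal\'o inequality itself.

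Let $K$ be an origin-symmetric convex body. Its support function,
$$s_K(\theta)=\max_{x\in K}\langle x,(\cos\theta,\sin\theta)\rangle,$$
is positive, Lipschitz and $\pi$-periodic. The Hausdorff distance of two bodies is $d_{\mathcal H}(K,L)=\max|s_K-s_L|$. The polar body $K^{\circ}=\{y:\langle x,y\rangle\leq1\text{ for all }x\in K\}$ has radial function $1/s_K$, and $(TK)^{\circ}=T^{-t}K^{\circ}$ for $T\in SL(2)$. By symmetry, the classical area formulas read
\begin{equation}\label{e: areas}
A(K)=\int_0^{\pi}\left(s_K^2-s_K'^{\,2}\right)d\theta,\qquad A(K^{\circ})=\int_0^{\pi}s_K^{-2}\,d\theta .
\end{equation}
Both hold without any smoothness assumption.

Let $e$ be the arc-length of $\partial K$. The outer unit normal $\mathbf n$ and the generalized curvature $\kappa$ exist for almost every $e$, and $\int_{\partial K}\langle x,\mathbf n\rangle\,de=2A(K)$. For $p\geq1$, the $p$-affine perimeter and the $p$-affine isoperimetric ratio of $K$ are
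$$\Omega_p(K)=\int_{\partial K}\frac{\kappa^{\frac{p}{2+p}}}{\langle x,\mathbf n\rangle^{\frac{2(p-1)}{2+p}}}\,de,
\qquad
\mathcal R_p(K)=\left(\frac{\Omega_p^{2+p}(K)}{2^{2+p}A^{2-p}(K)}\right)^{\frac1p}.$$
The $p$-affine isoperimetric inequality states that $\mathcal R_p(K)\leq\pi^2$, with equality exactly for ellipses.

\begin{theorem}[Main Theorem]\label{thm: main}
Let $p\geq1$ and $0<\varepsilon\leq\frac16$. Suppose that $K$ is an origin-symmetric convex body with $A(K)=\pi$ and
$$\mathcal R_p(K)>\pi^2(1-\varepsilon).$$
Then there are $T\in SL(2)$ and radii $0<m\leq1\leq M$ such that
\begin{equation}\label{e: main}
B_m\subseteq TK\subseteq B_M,\qquad M-m<4\sqrt{\varepsilon}.
\end{equation}
In particular, if $\varepsilon<\frac1{32}$ and $a\geq2$, then $\mathcal E=B_m$ and $\mathcal D=B_1$ satisfy
\begin{equation}\label{e: original}
\begin{gathered}
\mathcal E\subseteq TK\subseteq\left(1+a\varepsilon^{\frac3{10}}\right)\mathcal D,\\
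d_{\mathcal H}\left(\mathcal E,\left(1+a\varepsilon^{\frac3{10}}\right)\mathcal D\right)<2a\varepsilon^{\frac3{10}},
\qquad d_{\mathcal H}(TK,\mathcal E)<2a\varepsilon^{\frac3{10}}.
\end{gathered}
\end{equation}
\end{theorem}

The main theorem of \cite{I1} is (\ref{e: original}) for $a=\left(\frac43\right)^{3/4}\frac{2c_2}{c_1^2}$, where $c_1$ and $c_2$ are the universal constants for which $c_1\leq s_K\leq c_2$ after John's normalization. Since $A(K)=\pi$ forces $c_1\leq1\leq c_2$, this value of $a$ is at least $2$. We therefore recover that theorem with $\varepsilon_p=\frac1{32}$ and $C_p=2a$ for every $p\geq1$. The exponent $\frac12$ in (\ref{e: main}) is not new, since it follows from \cite{I2}.

To prove the theorem, we regard $s_K$ as the modulus of a plane curve $z=s_Ke^{i\varphi}$, with the phase chosen so that $s_K^2\varphi'$ is constant. The Blaschke-Santal\'o deficit is then exactly $\int_0^\pi(|z'|^2-|z|^2)\,d\theta$. In a suitable position of $K$, the curve agrees with a uniformly traversed circle at $\theta=0,\frac\pi2,\pi$. These points are close enough together for the Cauchy-Schwarz inequality to bound the distance from the circle in between.

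The ingredients have precedents. The passage from $\mathcal R_p$ to the area product is Lutwak's \cite{Lutwak}. Combining a positive function and a phase into one plane curve is a device of R. Benguria and M. Loss \cite{BL} from their work on ovals. J. Bernstein and T. Mettler \cite[Section 4]{BeM} apply Wirtinger's inequality to this curve in the symmetric case, and a similar treatment of the phase appears in the study of magnetic rings by J. Dolbeault, M. Esteban, A. Laptev and Loss \cite{DELL}. Cutting a body into four sectors of equal area is the planar case of the partitions in J. Lehec's proof of the Santal\'o inequality \cite{Lehec}, which are also used in \cite{BPS}. Other analytic proofs of the planar Blaschke-Santal\'o inequality are in \cite{CHLYZ,NZ}, and the stability of the related reverse Sobolev inequalities is studied in \cite{Konig}. Our contribution is the observation that the curve and the partition together give the stability estimate directly.

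\section{Stability of the $p$-affine isoperimetric inequality}

In this section $K$ is an arbitrary origin-symmetric convex body.

\subsection{Preliminaries}
We begin with three short lemmas. The first is known \cite{Lutwak}, and we include a proof that covers non-smooth bodies.

\begin{lemma}[Comparison with the area product]\label{lem: product}
For $p\geq1$ we have $\mathcal R_p(K)\leq A(K)A(K^{\circ})$.
\end{lemma}

\begin{proof}
Traverse $\partial K$ once counterclockwise, and let $\vartheta(e)$ be the angle of the outer normal, taken right-continuous at corners. This function is non-decreasing and increases by $2\pi$ in total. Almost everywhere, $\kappa=\vartheta'$ and $\langle x,\mathbf n\rangle=s_K(\vartheta)$. If $G$ is a primitive of $s_K^{-2}$, then $G\circ\vartheta$ is non-decreasing, so the integral of its derivative is at most its total increase. Hence
$$\int_{\partial K}\frac{\kappa}{\langle x,\mathbf n\rangle^{2}}\,de=\int_{\partial K}(G\circ\vartheta)'\,de\leq\int_0^{2\pi}s_K^{-2}\,d\theta=2A(K^{\circ}).$$
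H\"older's inequality now gives
$$\Omega_p(K)=\int_{\partial K}\left(\frac{\kappa}{\langle x,\mathbf n\rangle^{2}}\right)^{\frac p{2+p}}\langle x,\mathbf n\rangle^{\frac2{2+p}}\,de
\leq\bigl(2A(K^{\circ})\bigr)^{\frac p{2+p}}\bigl(2A(K)\bigr)^{\frac2{2+p}},$$
which is the claim.
\end{proof}

\begin{lemma}[Choice of position]\label{lem: position}
There is $T\in SL(2)$ such that $s=s_{TK}$ satisfies
$$s(0)=s\left(\tfrac\pi2\right),\qquad\int_0^{\pi/2}s^{-2}\,d\theta=\int_{\pi/2}^{\pi}s^{-2}\,d\theta.$$
\end{lemma}

\begin{proof}
Fix $y_1\in\partial K^{\circ}$. The line through $\pm y_1$ halves $K^{\circ}$. By continuity, there is $y_2\in\partial K^{\circ}$ with $\det(y_1,y_2)>0$ such that the segment $[0,y_2]$ bisects the area of the half containing it. Put $\rho=\sqrt{\det(y_1,y_2)}$. Let $S\in SL(2)$ map $y_1$ to $(\rho,0)$ and $y_2$ to $(0,\rho)$, and set $T=S^{-t}$. The body $(TK)^{\circ}=SK^{\circ}$ has radial function $1/s$. It has $(\rho,0)$ and $(0,\rho)$ on its boundary, which gives the first equality. Its parts in the first and second quadrants have the same area, which gives the second.
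\end{proof}

\begin{lemma}[Controlling the maximum]\label{lem: max}
Let $I$ be a closed interval of length $\frac\pi2$, and let $w:I\to\mathbb C$ be a Lipschitz function that vanishes at both endpoints. Then
$$\int_I\left(|w'|^2-|w|^2\right)d\theta\geq\frac3\pi\max_I|w|^2.$$
\end{lemma}

\begin{proof}
Let $\mu=\max_I|w|$. As $|w|$ goes from $0$ to $\mu$ and back to $0$, we have $2\mu\leq\int_I|w'|\,d\theta$. The Cauchy-Schwarz inequality yields $\int_I|w'|^2\,d\theta\geq\frac8\pi\mu^2$. On the other hand, $\int_I|w|^2\,d\theta\leq\frac\pi2\mu^2\leq\frac5\pi\mu^2$, because $\pi^2<10$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}
By Lemma \ref{lem: product} and the hypotheses, $A(K^{\circ})>\pi(1-\varepsilon)$. Take $T$ from Lemma \ref{lem: position}, and write $s=s_{TK}$ and $r=s(0)$. The map $T$ changes neither $A(K)$ nor $A(K^{\circ})$. For $0\leq\theta\leq\pi$ define
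$$\varphi(\theta)=\frac{\pi}{A(K^{\circ})}\int_0^{\theta}s^{-2}(t)\,dt,\qquad z(\theta)=s(\theta)e^{i\varphi(\theta)}.$$
The function $z$ is Lipschitz, and $|z'|^2=s'^{\,2}+s^2\varphi'^{\,2}$ almost everywhere. Thus (\ref{e: areas}) gives
\begin{equation}\label{e: identity}
\int_0^{\pi}\left(|z'|^2-|z|^2\right)d\theta
=\int_0^{\pi}\left(\frac{\pi^2}{A^2(K^{\circ})}\,s^{-2}+s'^{\,2}-s^2\right)d\theta
=\frac{\pi^2}{A(K^{\circ})}-A(K).
\end{equation}

We compare $z$ with the circle $u(\theta)=re^{i\theta}$. By (\ref{e: areas}) and Lemma \ref{lem: position}, at each of the points $\theta=0,\frac\pi2,\pi$ we have $\varphi(\theta)=\theta$ and $s(\theta)=r$. So $w=z-u$ vanishes at these three points. Since $|u'|=|u|$ and $u''=-u$,
$$|z'|^2-|z|^2=|w'|^2-|w|^2+2\operatorname{Re}\left(w\,\overline{u'}\right)',$$
and the last term integrates to zero over $[0,\pi]$. We may therefore replace $z$ by $w$ in (\ref{e: identity}). Applying Lemma \ref{lem: max} on $[0,\frac\pi2]$ and on $[\frac\pi2,\pi]$, and adding, we find
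$$\frac3\pi\max_{[0,\pi]}|w|^2\leq\frac{\pi^2}{A(K^{\circ})}-A(K)<\frac{\pi\varepsilon}{1-\varepsilon}.$$
Now $|s-r|=\bigl||z|-|u|\bigr|\leq|w|$ on $[0,\pi]$, and $s$ is $\pi$-periodic. Using $\pi^2<10$ and $\varepsilon\leq\frac16$, we obtain
$$\max|s-r|^2<\frac{\pi^2}{3}\cdot\frac{\varepsilon}{1-\varepsilon}<4\varepsilon.$$
Hence $m=\min s$ and $M=\max s$ satisfy (\ref{e: main}). Moreover $m\leq1\leq M$, because $A(TK)=\pi$.

Finally, let $\varepsilon<\frac1{32}$ and $a\geq2$. Then $\varepsilon^{1/5}<\frac12$, so $M-m<4\varepsilon^{1/2}<a\varepsilon^{3/10}$. Each of $M-1$, $1-m$ and $d_{\mathcal H}(TK,B_m)$ is at most $M-m$, and (\ref{e: original}) follows.
\end{proof}

\begin{remark}
The exponent $\frac12$ in (\ref{e: main}) cannot be increased. For $|t|<\frac1{15}$, let $K_t$ be the body with support function $1+t\cos4\theta$, rescaled to have area $\pi$. The ratio $\mathcal R_p(K_t)$ is smooth in $t$ and equals $\pi^2$ at $t=0$. It is also even in $t$, since $K_{-t}$ is a rotation of $K_t$. Hence $\mathcal R_p(K_t)=\pi^2-O(t^2)$.

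Suppose that $t>0$ and $B_m\subseteq TK_t\subseteq B_M$ for some $T\in SL(2)$. The ellipse $E=T^{-1}B_1$ satisfies $ms_E\leq s_{K_t}\leq Ms_E$, and $s_E^2(\theta)+s_E^2(\theta+\frac\pi2)$ does not depend on $\theta$. Comparing $\theta=0$ with $\theta=\frac\pi4$ gives $\frac mM\leq\frac{1-t}{1+t}$. As $M\geq1$, we conclude that $M-m\geq1-\frac mM\geq t$.
\end{remark}

\end{document}
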